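\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Hel}{\mathsf H}
\newcommand{\law}{\mathcal L}
\newcommand{\dg}{\mathrm d}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}

\begin{document}

\title[Sharp thresholds for high-degree vertices in the RRT]{Sharp thresholds for the joint law of the degrees, depths and labels of high-degree vertices in the random recursive tree}
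\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodewijks found the joint weak limit of the degrees, depths and labels of any fixed number of vertices of largest degree in the random recursive tree of size $n$. We describe these statistics in total variation for a growing number of vertices, and we find the exact range of the description. The triples (degree, depth, label) of all vertices with degree at least $d$ behave as if the degrees were independent Poisson variables, independent of the tree, if and only if $(d-\log n)/\sqrt{\log n}\to\infty$. This covers the $n^{1-\log 2-o(1)}$ largest degrees. The triples are close to a Poisson point process if and only if $n2^{-d}=o(\log n)$. When the depths are omitted, the approximation by independent degrees holds if and only if $d\to\infty$. Our analysis combines entropy estimates with the Charlier--Parseval identity.
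\end{abstract}

\maketitle

\section{Introduction}

The largest degrees of the random recursive tree (RRT) have been studied for several decades. Devroye and Lu~\cite{DL} showed that the maximum degree is asymptotic to $\log_2 n$, and Goh and Schmutz~\cite{GS} found its limit laws along subsequences. Addario-Berry and Eslava~\cite{AE} proved that the near-maximal degrees converge to a Poisson point process. Eslava~\cite{E1} marked this process with the depths of the vertices, and Lodewijks~\cite{L1} marked it with their labels.

The closest result to ours is~\cite[Theorem 2.2]{L}, which treats the three statistics together. It states that, along suitable subsequences, the largest degrees converge to the points of a discretised Poisson process, and that the rescaled pairs (depth, log-label) converge to independent copies of a correlated Gaussian vector. Engel and Lodewijks~\cite{EL} recently carried much of this theory over to recursive acyclic graphs with freezing.

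All these joint limit theorems concern a fixed number of vertices. For a growing number of vertices, the available distributional results concern counts. Eslava~\cite{E2} obtained a Poisson approximation in total variation for the number of vertices with degree at least $c\log n$, where $c>1$. Central limit theorems for near-maximal degrees appear in~\cite{AE,EL}.

The aim of this paper is to find how far down the degree sequence a joint description extends. We consider all vertices with degree at least $d=d(n)$. There are about $n2^{-d}$ of them, and we record the exact degree, depth and label of each. Three thresholds appear.
\begin{itemize}
\item The points form a Poisson process, as in~\cite{L}, precisely when their number is $o(\log n)$. Beyond this, a random shift shared by all depths becomes visible.
\item A much more robust description is to keep the tree and to resample the degrees independently. It is accurate precisely when $d-\log n\gg\sqrt{\log n}$, so for up to roughly $n^{0.306}$ vertices. This is our main result.
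\item For degrees and labels alone, resampling is accurate precisely when $d\to\infty$.
\end{itemize}

The papers~\cite{AE,E1,L,EL} apply the method of moments to Kingman's coalescent. We work with the recursive construction instead, and compare the whole configuration with an independent one, in the spirit of the work of Arratia and Tavar\'e~\cite{AT} on cycles of permutations. The children that arrive late add independent Poisson noise to the degrees of early vertices. This noise lets us bound the mutual information between the high degrees and the depths. The dependence among the degrees themselves is controlled by a multivariate form of the Charlier--Parseval identity of Zacharovas and Hwang~\cite{ZH}.

\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\ldots,n\}$ and $L:=\log n$, and take $n$ large throughout. The letters $c,C$ denote positive constants that may change from line to line. We set $0/0:=0$. The law of $X$ is $\law(X)$. We write $\TV$ for total variation distance, $\KL$ for relative entropy, $\chi^2$ for the chi-square divergence and $I(\cdot\,;\cdot)$ for mutual information, and set $\Hel^2(p,q):=\sum_k(\sqrt{p_k}-\sqrt{q_k})^2$. In these we let random variables stand for their laws. We use freely that $2\TV^2\le \KL\le\chi^2$ and $\Hel^2\le\chi^2$, and that applying a map to both arguments increases none of them.

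\section{Definitions and main results}

\begin{definition}[Random recursive tree]
Let $\pi(2),\pi(3),\ldots$ be independent, with $\pi(j)$ uniform on $[j-1]$. The tree $T_n$ has vertex set $[n]$ and root $1$, and $\pi(j)$ is the parent of $j$. We write $\dg_n(v)$ for the degree of $v$, meaning its number of children in $T_n$. We write $h(v)$ for the depth of $v$, and $N_i(n)$ for the number of vertices of $T_n$ at depth $i$.
\end{definition}

The mean of $\dg_n(v)$ is $\lambda_v:=\sum_{j=v}^{n-1}1/j$. Let $D_v\sim\Poi(\lambda_v)$, $v\in[n]$, be independent of each other and of $T_n$. For $d=d(n)\in\N$ we compare the sets
\[
\Xi_{n,d}:=\{(\dg_n(v),h(v),v):\dg_n(v)\ge d\},\qquad
\Xi^*_{n,d}:=\{(D_v,h(v),v):D_v\ge d\}.
\]

\begin{theorem}[Degree, depth and label]\label{thm:main}
Let $x:=(d-\log n)/\sqrt{\log n}$. Then $\TV(\Xi_{n,d},\Xi^*_{n,d})\to0$ if and only if $x\to\infty$. Moreover, there is a universal constant $C$ such that, whenever $x\ge1$,
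\begin{equation}\label{eq:rate}
\TV(\Xi_{n,d},\Xi^*_{n,d})\le C\Big(xe^{-x^2/6}+\frac1{\sqrt{\log n}}\Big).
\end{equation}
\end{theorem}

The theorem can also be stated in terms of ranks, as in~\cite{L}.

\begin{corollary}[The $m$ largest degrees]\label{cor:top}
Let $m=m(n)\in[n]$. List the triples $(\dg_n(v),h(v),v)$ of the $m$ vertices of largest degree in decreasing order of degree, with ties broken uniformly at random. Form a second list in the same way from the triples $(D_v,h(v),v)$. The total variation distance between the two lists tends to zero if and only if
\[
\frac{(1-\log2)\log n-\log m}{\sqrt{\log n}}\to\infty .
\]
\end{corollary}

The depths in $\Xi^*_{n,d}$ all come from one tree. We next determine when they too can be taken independent. Let $\Pi_{n,d}$ be the following Poisson point process. For each $j\ge d$ it has a $\Poi(n2^{-j-1})$ number of points $(j,i,v)$. Independently for each such point, draw $\Gamma$ from the gamma law with shape $j+1$ and rate $2$, set $v:=\lceil ne^{-\Gamma}\rceil$, and then draw $i\sim\Poi(\log v)$.

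\begin{theorem}[Poisson process approximation]\label{thm:poisson}
If $n2^{-d}=o(\log n)$, then $\TV(\Xi_{n,d},\Pi_{n,d})\to0$. Otherwise, there is no sequence of Poisson point processes whose total variation distance from $\Xi_{n,d}$ tends to zero.
\end{theorem}

\begin{remark}
$(i)$ Theorem~\ref{thm:poisson} contains~\cite[Theorem 2.2]{L}. Take $d=\lfloor\log_2(n/\sqrt L)\rfloor$, and set $\mu:=1-1/(2\log2)$, $\sigma^2:=1-1/(4\log 2)$ and $\varepsilon_n:=\log_2n-\lfloor\log_2n\rfloor$. For fixed $k\in\mathbb Z$, the number of points with degree $\lfloor\log_2n\rfloor+k$ is $\Poi(2^{-k-1+\varepsilon_n})$. By the central limit theorem for gamma and Poisson variables, each of these points satisfies
\[
\Big(\frac{i-\mu L}{\sqrt{\sigma^2L}},\frac{\log v-\mu L}{\sqrt{(1-\sigma^2)L}}\Big)\xrightarrow{d}
\Big(W_1\sqrt{1-\mu/\sigma^2}+W_2\sqrt{\mu/\sigma^2},\,W_1\Big),
\]
where $W_1,W_2$ are independent standard normal variables.

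$(ii)$ The condition $x\to\infty$ holds exactly when $\PP(\dg_n(1)\ge d)\to0$. The root alone does not explain the necessity of this condition, since for bounded $x$ most of its children do not appear in $\Xi_{n,d}$. Our lower bound adds up weak correlations from about $\log n$ pairs of a level and a range of labels.

$(iii)$ We do not identify the limit of the distance for bounded $x$. We also do not treat the graph distances between high-degree vertices, which~\cite{L} studies for finitely many vertices.
\end{remark}

Our last result shows that the threshold in Theorem~\ref{thm:main} is caused by the depths. From now on, we write $f(k):=k\ind_{\{k\ge d\}}$.

\begin{theorem}[Degree and label]\label{thm:deg}
$(i)$ For $M=M(n)\in[n]$, the distance $\TV\big((\dg_n(v))_{v\le M},(D_v)_{v\le M}\big)$ is at most $C/\sqrt{\log(n/M)}$. It tends to zero if and only if $M=o(n)$.

$(ii)$ The distance $\TV\big((f(\dg_n(v)))_{v\le n},(f(D_v))_{v\le n}\big)$ tends to zero if and only if $d\to\infty$.
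\end{theorem}

The distances in Theorems~\ref{thm:main}, \ref{thm:poisson} and~\ref{thm:deg}$(ii)$ are non-increasing in $d$, because raising $d$ only deletes information. We use this monotonicity repeatedly.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{sec:pre} collects tools for Poisson approximation and introduces the Poissonised degrees. Section~\ref{sec:deg} deals with degrees and labels and proves Theorem~\ref{thm:deg}. Section~\ref{sec:depth} bounds the mutual information between high degrees and depths. Theorem~\ref{thm:main} and Corollary~\ref{cor:top} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:poisson} in Section~\ref{sec:poisson}.

\section{Preliminary results}\label{sec:pre}

\subsection{Poisson approximation}

\begin{lemma}[\cite{BH} and {\cite[Theorem 3.4]{ZH}}]\label{lem:BH}
Let $S$ be a sum of independent Bernoulli variables with parameters $p_j$. Let $\lambda:=\sum p_j>0$ and $\vartheta:=\lambda^{-1}\sum p_j^2$. Then $\TV(S,\Poi(\lambda))\le\vartheta$. If $\vartheta\le1/2$, then also $\chi^2(S\|\Poi(\lambda))\le C\vartheta^2$.
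\end{lemma}

The next lemma is the product form of the Charlier--Parseval identity of~\cite{ZH}. A standard complex Gaussian has independent centred normal real and imaginary parts, each of variance $1/2$.

\begin{lemma}\label{lem:CP}
Let $X\in\N_0^M$ be the sum of a bounded random vector and an independent vector of independent Poisson variables. For $b_1,\ldots,b_M>0$, let
\[
G(w):=\EE\prod_{u\le M}(1+w_u)^{X_u}e^{-b_uw_u}=\sum_{\alpha\in\N_0^M}G_\alpha w^\alpha .
\]
Then, with independent standard complex Gaussians $g_u$,
\[
1+\chi^2\Big(X\,\Big\|\bigotimes_u\Poi(b_u)\Big)=\sum_\alpha|G_\alpha|^2\,\alpha!\,b^{-\alpha}=\EE\big|G\big((g_u/\sqrt{b_u})_u\big)\big|^2 .
\]
\end{lemma}

\begin{proof}
The coefficients in $(1+w)^ke^{-bw}=\sum_aC_a(k)w^a$ are multiples of the Charlier polynomials. They form an orthogonal basis of $L^2(\Poi(b))$, with squared norms $b^a/a!$. The density of $X$ with respect to $\bigotimes_u\Poi(b_u)$ grows at most exponentially, so it is square integrable. Its inner product with $\prod_uC_{\alpha_u}$ is $G_\alpha$. The first equality is therefore Parseval's identity. The second follows from $\EE[g_u^a\bar g_u^{a'}]=a!\ind_{\{a=a'\}}$.
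\end{proof}

\subsection{The degree of a single vertex}

The degree $\dg_n(v)$ is a sum of independent Bernoulli variables with parameters $1/j$, $v\le j<n$. Hence, for $\theta\ge1$,
\begin{equation}\label{eq:chernoff}
\max\{\PP(\dg_n(v)\ge d),\PP(D_v\ge d)\}\le\theta^{-d}e^{(\theta-1)\lambda_v},\qquad 0\le\lambda_v-\log(n/v)\le1/v .
\end{equation}
Let $\nu(j,v)$ be the expected number of points of $\Pi_{n,d}$ with degree $j$ and label $v$.

\begin{lemma}\label{lem:intensity}
The sum $\sum_{j\ge d}\sum_{v\le n}|\PP(D_v=j)-\nu(j,v)|$ is $O(L)$, and it is $o(1)$ if $d\ge1.4L$. In particular, $\EE|\Xi^*_{n,d}|=n2^{-d}+O(L)$.
\end{lemma}

\begin{proof}
Let $J_v:=\{t\ge0:\lceil ne^{-t}\rceil=v\}$. By the definition of $\Pi_{n,d}$,
\[
\nu(j,v)=\int_{J_v}ne^{-t}\,\PP(\Poi(t)=j)\,dt,\qquad\text{and}\qquad\int_{J_v}ne^{-t}\,dt=1 .
\]
For $v\ge2$, the closure of $J_v$ is an interval in $[0,L]$ of length at most $1/(v-1)$ that contains $\lambda_v$. Also, $\sum_{j\ge d}|\partial_t\PP(\Poi(t)=j)|\le2\PP(\Poi(t)\ge d-1)$. So the terms with $v\ge2$ add up to at most $CL\,\PP(\Poi(L)\ge d-1)$. The terms with $v=1$ add up to at most
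\[
\PP(D_1\ge d)+\int_L^\infty ne^{-t}\,\PP(\Poi(t)\ge d)\,dt\le2 .
\]
If $d\ge1.4L$, the Chernoff bound with $\theta=1.4$ shows that both contributions are $O(L\,n^{0.4-1.4\log1.4})=o(1)$.
\end{proof}

\subsection{Poissonised degrees}

Fix $M\in[n]$ and set $s:=\lambda_M$. Let $P_1,\ldots,P_M$ be independent $\Poi(s)$ variables, independent of the tree. For $u\le M$ define
\begin{equation}\label{eq:X}
X_u:=\dg_M(u)+P_u,\qquad Y_u:=f(X_u).
\end{equation}
We write $\bar X$, $\bar Y$, $\bar D$ and $\bar h$ for the vectors of the $X_u$, $Y_u$, $D_u$ and $h(u)$, indexed by $u\le M$.

\begin{lemma}\label{lem:poissonise}
For $M<n$ we have $\TV\big((T_M,(\dg_n(u))_{u\le M}),(T_M,\bar X)\big)\le2/s$.
\end{lemma}

\begin{proof}
Let $R$ be the number of $j\in(M,n]$ with $\pi(j)\le M$. It is independent of $T_M$, and it is a sum of independent Bernoulli variables with parameters $M/j$, $M\le j<n$. By Lemma~\ref{lem:BH}, $\TV(R,\Poi(Ms))\le2/s$. Given $R$, the parents of these vertices are independent and uniform on $[M]$. Distributing a $\Poi(Ms)$ number of children in this way produces $P_1,\ldots,P_M$.
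\end{proof}

We also need a martingale decomposition. For $u\le j<M$ and a bounded function $\psi$, set
\begin{gather*}
\epsilon_{u,j}:=\ind_{\{\pi(j+1)=u\}}-1/j,\qquad X_{u,j}:=X_u-\ind_{\{\pi(j+1)=u\}},\\
\nabla_{u,j}\psi:=\EE[\psi(X_{u,j}+1)-\psi(X_{u,j})\mid T_j],\qquad \eta_u\psi:=\psi(X_u)-\EE[\psi(X_u)\mid T_M].
\end{gather*}
Since $X_u$ is independent of $T_u$, revealing the parents one at a time gives
\begin{equation}\label{eq:doob}
\psi(X_u)-\EE\psi(X_u)=\sum_{j=u}^{M-1}(\nabla_{u,j}\psi)\,\epsilon_{u,j}+\eta_u\psi,
\qquad \EE[\epsilon_{u,j}\epsilon_{v,j}\mid T_j]=\frac{\ind_{\{u=v\}}}{j}-\frac1{j^2}.
\end{equation}
Given $T_M$, the last terms are centred and independent for different $u$. Note that $\nabla_{u,j}\psi$ is a function of $\dg_j(u)$, so that it is independent of $T_u$.

\section{Joint properties of degrees and labels}\label{sec:deg}

\subsection{Early vertices}

\begin{proposition}\label{prop:chi}
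There are universal constants $s_0,C$ such that $\chi^2(\bar X\|\bar D)\le C/s$ whenever $s\ge s_0$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:CP} with $b_u=\lambda_u$. As $\pi(k+1)$ is uniform on $[k]$,
\[
G(w)=\prod_{k=1}^{M-1}(1+\zeta_k)e^{-\zeta_k},\qquad\text{where }\zeta_k:=\frac1k\sum_{u\le k}w_u .
\]
Put $w_u=g_u/\sqrt{\lambda_u}$, so that $\zeta=Ag$ for a real matrix $A$. Hardy's inequality gives $\|A\|^2\le4/s$ for the operator norm. Since $\lambda_u$ decreases in $u$, we have $0\le(AA^{\mathsf T})_{jk}\le1/(k\lambda_k)$ for $j\le k$. Hence $\EE|\zeta_k|^2\le1/(ks)$, and the eigenvalues $\kappa_u$ of $A^{\mathsf T}A$ satisfy
\begin{equation}\label{eq:HS}
\sum_u\kappa_u^2\le2\sum_{k<M}\frac1{k\lambda_k^2}\le2\sum_{k<M}\Big(\frac1{\lambda_{k+1}}-\frac1{\lambda_k}\Big)\le\frac2s .
\end{equation}

For every $z\in\mathbb C$,
\[
\log|(1+z)e^{-z}|^2\le-\operatorname{Re}z^2+4\min\{|z|^3,|z|^2\}.
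\]
For $|z|\le1/2$ this follows from the Taylor series. For $|z|>1/2$ it follows from $|1+z|^2\le\exp(2\operatorname{Re}z+|z|^2)$. Set $\Sigma:=\sum_k\min\{|\zeta_k|^3,|\zeta_k|^2\}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\big(\EE|G(w)|^2\big)^2\le\EE\exp\Big(-2\operatorname{Re}\sum_k\zeta_k^2\Big)\;\EE e^{8\Sigma}.
\end{equation}

A real orthogonal change of basis shows that $\sum_k\zeta_k^2$ has the law of $\sum_u\kappa_ug_u^2$. The first factor in~\eqref{eq:CS} thus equals $\prod_u(1-4\kappa_u^2)^{-1/2}$, which is at most $1+C/s$ by~\eqref{eq:HS}.

For the second factor, note that $\EE\Sigma\le\sum_k\EE|\zeta_k|^3\le Cs^{-3/2}$. The map $t\mapsto\min\{t^{3/2},t\}$ is $\frac32$-Lipschitz on $[0,\infty)$, so $\sqrt\Sigma$ is a $(3/\sqrt s)$-Lipschitz function of $g$. By Gaussian concentration, $\xi:=\sqrt\Sigma-\EE\sqrt\Sigma$ satisfies $\PP(|\xi|>t)\le2e^{-st^2/18}$. Therefore, for large $s$,
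\[
\EE e^{8\Sigma}\le e^{16\EE\Sigma}\,\EE e^{16\xi^2}\le1+C/s .\qedhere
\]
\end{proof}

For the negative parts of Theorem~\ref{thm:deg} we use a consequence of Fatou's lemma. If $\TV(S_n,S_n^*)\to0$ and the standardised $S_n^*$ is asymptotically standard normal, then
\begin{equation}\label{eq:fatou}
\liminf_{n\to\infty}\Var S_n/\Var S_n^*\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:deg}$(i)$]
The bound follows from Lemma~\ref{lem:poissonise} and Proposition~\ref{prop:chi}, as $s\ge\log(n/M)$. Conversely, suppose that $M\ge cn$ along a subsequence, so that $s$ is bounded. With $R$ as in Lemma~\ref{lem:poissonise}, the sum $\sum_{v\le M}\dg_n(v)=M-1+R$ has variance at most $Ms$. The sum $\sum_{v\le M}D_v$ is Poisson with variance $M-1+Ms$. By~\eqref{eq:fatou}, the distance cannot tend to zero.
\end{proof}

\subsection{Late vertices}

\begin{lemma}\label{lem:shift}
If $W$ is a sum of independent Bernoulli variables, then $\Hel^2(W,W+1)\le2/\Var W$.
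\end{lemma}

\begin{proof}
Let $b_k$ be the mass function of $\mathrm{Bin}(k,1/2)$. Then
\[
\sum_a\frac{(b_k(a)-b_k(a-1))^2}{b_k(a)+b_k(a-1)}=2\sum_ab_{k+1}(a)\Big(1-\frac{2a}{k+1}\Big)^2=\frac2{k+1},
\]
and the left-hand side bounds $\Hel^2$ for the binomial law and its shift. A Bernoulli variable with parameter $p$ is a fair coin with probability $2\min\{p,1-p\}$, and is constant otherwise. Let $K$ be the number of fair coins in $W$, so that $\EE K\ge\Var W$. By convexity of $\Hel^2$,
\[
\Hel^2(W,W+1)\le\EE\frac2{K+1}=2\int_0^1\EE t^K\,dt\le2\int_0^1e^{-(1-t)\EE K}\,dt\le\frac2{\EE K}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}$(ii)$]
Suppose that $d\to\infty$. By monotonicity we may assume $d\le L$. Let $M:=\lceil ne^{-\sqrt d}\rceil$. Then $M\to\infty$, $M=o(n)$ and $\lambda_u\le\sqrt d$ for $u>M$. Write $V_u:=f(\dg_n(u))$ and $V_u^*:=f(D_u)$. By part $(i)$, it suffices to compare the law $P$ of $(V_u)_{u\le n}$ with the law $Q$ of $(V_1,\ldots,V_M,V^*_{M+1},\ldots,V^*_n)$.

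We use the Hellinger process, as in~\cite{KLS}. For $u>M$, let $p_u$ be the conditional law of $V_u$ given $V_1,\ldots,V_{u-1}$. Let $q_u:=\law(V_u^*)$ and $a_u:=\Hel^2(p_u,q_u)$. Given the past, $\xi_u:=\sqrt{q_u(V_u)/p_u(V_u)}-1$ has mean $-a_u/2$ and second moment at most $a_u$. Suppose that
\begin{equation}\label{eq:goal}
\sum_{u>M}\EE a_u\to0 .
\end{equation}
Then $\sum\xi_u$ and $\sum\xi_u^2$ tend to zero in probability. So the likelihood ratio $\prod(1+\xi_u)^2$ of $Q$ to $P$ tends to one in $P$-probability, and $\TV(P,Q)\to0$.

It remains to prove~\eqref{eq:goal}. By Lemma~\ref{lem:BH}, $\Hel^2(V_u,V_u^*)\le C/u^2$, and these terms sum to $o(1)$. Let $R_u$ be the number of $j\in(u,n]$ with $\pi(j)<u$. Given $R_u$, the degrees of $1,\ldots,u-1$ are independent of $V_u$. With $\nu_0:=\law(R_u\mid V_u=0)$, the triangle inequality gives
\[
\EE\,\Hel^2(p_u,\law(V_u))\le\Hel^2\big(\law(V_u,R_u),\law(V_u)\otimes\law(R_u)\big)\le4\Hel^2\big(\law(V_u,R_u),\law(V_u)\otimes\nu_0\big).
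\]
Let $A$ be the set of children of $u$, and let $A'$ be an independent copy conditioned on $|A'|<d$. Given $A$, the variable $R_u$ is a sum of independent Bernoulli variables with parameters $r_j:=(u-1)/(j-2)$, $j\in(u,n]\setminus A$. Call its law $\nu_A$. By convexity, the right-hand side above is at most
\[
4\,\EE\big[\Hel^2(\nu_A,\nu_{A'});|A|\ge d\big].
\]
This vanishes for $u\ge n-1$. For $u\le n-2$, using $\lambda_u\le(n-u)/u$,
\[
\sigma_u^2:=\sum_{j=u+1}^nr_j(1-r_j)=\sum_{k=0}^{n-u-1}\frac{(u-1)k}{(u-1+k)^2}\ge c\,\frac{\min\{u,n-u\}^2}{u}\ge cu\min\{1,\lambda_u\}^2 .
\]
Let $|A|\ge d$, and let $W$ be the Bernoulli sum over $j\notin A\cup A'$. Both $\nu_A$ and $\nu_{A'}$ are mixtures of shifts of $W$ by integers in $[0,|A|]$, and $\Var W\ge\sigma_u^2-|A|/2$. If $|A|\le\sigma_u^2$, then Lemma~\ref{lem:shift} and the triangle inequality give $\Hel^2(\nu_A,\nu_{A'})\le4|A|^2/\sigma_u^2$. If $|A|>\sigma_u^2$, the same bound holds because $\Hel^2\le2$. Finally, $\PP(|A|=k)\le\lambda_u^k/k!$ and $\lambda_u\le\sqrt d$. Hence
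\[
\sum_{u>M}\EE\,\Hel^2(p_u,\law(V_u))\le C\sum_{M<u\le n-2}\frac{d^2\lambda_u^d}{d!\,u\min\{1,\lambda_u\}^2}\le C\,\frac{d^{(d+5)/2}}{d!}\to0,
\]
which proves~\eqref{eq:goal}.

Conversely, let $d$ be constant along a subsequence, and let constants depend on $d$. Put $\psi(k):=\ind_{\{k\ge d\}}$. By~\eqref{eq:doob} with $M=n$, for $u<v$,
\[
\operatorname{Cov}\big(\psi(\dg_n(u)),\psi(\dg_n(v))\big)=-\sum_{j=v}^{n-1}j^{-2}\,\EE[\nabla_{u,j}\psi\,\nabla_{v,j}\psi].
\]
Here $\nabla_{u,j}\psi=\PP(X_{u,j}=d-1\mid T_j)\ge0$. Let $n/4\le u<v\le j\le n/2$. With probability at least $c$, neither $u$ nor $v$ has a child in $T_j$. On that event both factors are at least $c$, by Lemma~\ref{lem:BH}. So all covariances are non-positive, and they sum to at most $-cn$. By Lemma~\ref{lem:BH} again, the variances of $\psi(\dg_n(v))$ and $\psi(D_v)$ differ by at most $1/v$. Thus
\[
\Var|\Xi_{n,d}|\le\Var|\Xi^*_{n,d}|-cn .
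\]
As $|\Xi^*_{n,d}|$ is a sum of independent indicators with variance of order $n$, the distance cannot tend to zero by~\eqref{eq:fatou}.
\end{proof}

\section{Joint properties of degrees and depths}\label{sec:depth}

In this section we assume that $L+\sqrt L\le d\le2L$, and that $M$ satisfies $s=\lambda_M\ge L/7$. We set $\theta:=d/L$ and $\gamma:=\theta-1$, so that $\gamma=x/\sqrt L\in[L^{-1/2},1]$.

\begin{proposition}\label{prop:info}
We have $I(\bar h;\bar Y)\le Cx^2e^{-x^2/3}$.
\end{proposition}

The first of two lemmas measures the effect of one extra child on a censored degree. Let $P\sim\Poi(s)$. For $z\in\N_0$, let $\mu_z:=\law(f(z+P))$ and $J(z):=\chi^2(\mu_{z+1}\|\mu_z)$.

\begin{lemma}\label{lem:fisher}
We have $J(z)\le C\gamma^2e^{\gamma s}\theta^{z-d}$.
\end{lemma}

\begin{proof}
The density of $P+1$ with respect to $P$ is $P/s$. With $W:=P/s-1$ and $A:=\{z+P\ge d\}$, it follows that
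\[
J(z)=\EE\big[\EE[W\mid f(z+P)]^2\big]=\EE[W^2;A]+\EE[W;A]^2/\PP(A^c).
\]
If $\PP(A)\le1/2$, this is at most $2\EE[W^2;A]$. Otherwise, $J(z)\le\EE W^2=1/s\le2\PP(A)/s$. In both cases,
\[
J(z)\le2\,\EE\big[(W^2+1/s)\theta^{z+P-d}\big]=2\theta^{z-d}e^{\gamma s}\big(\gamma^2+(\theta+1)/s\big).
\]
The claim follows from $1/s\le7\gamma^2$.
\end{proof}

The second lemma shows that high degrees do not accumulate in levels with few vertices. Let
\[
F(T_k):=\sum_{u\le k}\frac{\theta^{\dg_k(u)}}{N_{h(u)}(k)} .
\]

\begin{lemma}\label{lem:levels}
We have $\sum_{k\le n}k^{-1-\gamma}\,\EE F(T_k)\le C(L+\gamma^{-2})$.
\end{lemma}

\begin{proof}
We use the standard embedding in the Yule tree $(\mathcal Y_t)_{t\ge0}$, in which each vertex has children at rate one (see e.g.~\cite{P}). Its jump chain is $(T_k)$. The holding times are independent of the jump chain, and the one at $T_k$ is exponential with rate $k$. With $b:=\gamma+1/L\le2$,
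\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-bt}\,\EE F(\mathcal Y_t)\,dt=\sum_{k\ge1}\frac{\EE F(T_k)}{k+b}\prod_{j<k}\frac j{j+b}\ge c\sum_{k\le n}k^{-1-\gamma}\,\EE F(T_k).
\end{equation}
Let $\tau_u$ be the birth time of $u$, and let $n_i(t)$ be the number of vertices of $\mathcal Y_t$ at depth $i$. Given all birth times at depths at most $i$, a vertex $u$ at depth $i$ has $\Poi(t-\tau_u)$ children at time $t\ge\tau_u$. Therefore
\begin{equation}\label{eq:ratio}
e^{-\gamma t}\,\EE F(\mathcal Y_t)=\EE\sum_{u:\tau_u\le t}\frac{e^{-\gamma\tau_u}}{n_{h(u)}(t)}=\int_0^\infty\gamma e^{-\gamma r}\sum_{i\ge0}R_i(r,t)\,dr,
\end{equation}
where $R_i(r,t):=\EE[n_i(r\wedge t)/n_i(t)]$.

Since $\EE n_i(r)=r^i/i!$, we have $R_i(r,t)\le p_i(r):=\min\{1,r^i/i!\}$. Next let $i\ge1$ and $r\le t$. Given the process $n_{i-1}$, the births at depth $i$ form a Poisson process with intensity $n_{i-1}$. So
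\[
R_i(r,t)\le\EE\bigg[\frac{\int_0^rn_{i-1}(y)\,dy}{\int_0^tn_{i-1}(y)\,dy}\bigg]\le\frac rt,
\]
because $n_{i-1}$ is non-decreasing. If $r\le t/2$, the ratio of integrals is also at most $(2r/t)\,n_{i-1}(r)/n_{i-1}(t/2)$. For $i\ge2$ this gives
\[
R_i(r,t)\le(2r/t)R_{i-1}(r,t/2)\le4r^2/t^2,
\]
and the last bound is trivial when $r>t/2$. Treating $i=0,1$ separately, we obtain
\[
\int_0^\infty e^{-t/L}\sum_{i\ge0}R_i(r,t)\,dt\le2L+\sum_{i\ge2}\int_0^\infty\min\Big\{p_i(r),\frac{4r^2}{t^2}\Big\}\,dt=2L+4r\sum_{i\ge2}\sqrt{p_i(r)} .
\]
As $p_i(r)\le e^{-i}$ for $i\ge e^2r$, this is at most $2L+Cr(1+r)$. Integrating against $\gamma e^{-\gamma r}\,dr$ and using~\eqref{eq:laplace} and~\eqref{eq:ratio} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:info}]
For $k<M$, let $\mathcal G_k:=\sigma(\pi(j):j\le M,\,j\ne k+1)$. Given $\mathcal G_k$, we have $h(k+1)=i+1$ with probability $N_i(k)/k$. This probability depends only on $h(1),\ldots,h(k)$. So the chain rule for mutual information gives
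\begin{equation}\label{eq:chain}
I(\bar h;\bar Y)=\sum_{k<M}I\big(h(k+1);\bar Y\mid h(1),\ldots,h(k)\big)\le\sum_{k<M}I\big(h(k+1);\bar Y\mid\mathcal G_k\big).
\end{equation}

Fix $k$ and condition on $\mathcal G_k$. Let $z_u$ be the number of children of $u$ in $T_M$ other than $k+1$. Let $\bar\mu:=\bigotimes_{u\le M}\mu_{z_u}$, and let $\rho_u$ be the density of $\mu_{z_u+1}$ with respect to $\mu_{z_u}$. Given also $h(k+1)=i+1$, the parent of $k+1$ is uniform on level $i$ of $T_k$. Hence the law $\bar\mu_i$ of $\bar Y$ has density
\[
\frac1{N_i(k)}\sum_{u\le k:\,h(u)=i}\rho_u(y_u)
\]
with respect to $\bar\mu$. Under $\bar\mu$, the summands are independent with mean one and variances $J(z_u)$. Mutual information is at most the average relative entropy to any fixed law. Therefore
\[
I\big(h(k+1);\bar Y\mid\mathcal G_k\big)\le\EE\sum_i\frac{N_i(k)}k\,\chi^2(\bar\mu_i\|\bar\mu)=\frac1k\,\EE\sum_{u\le k}\frac{J(z_u)}{N_{h(u)}(k)} .
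\]

For $u\le k$,
\[
e^{\gamma s}\,\EE[\theta^{z_u}\mid T_k]=e^{\gamma s}\theta^{\dg_k(u)}\prod_{j=k+1}^{M-1}(1+\gamma/j)\le\theta^{\dg_k(u)}e^{\gamma\lambda_{k+1}}\le\theta^{\dg_k(u)}(n/k)^\gamma .
\]
Combining this with~\eqref{eq:chain} and Lemmas~\ref{lem:fisher} and~\ref{lem:levels} yields
\[
I(\bar h;\bar Y)\le C\gamma^2\theta^{-d}n^\gamma\sum_{k<M}k^{-1-\gamma}\,\EE F(T_k)\le C(x^2+1)\theta^{-d}n^\gamma .
\]
Finally, $\theta^{-d}n^\gamma=\exp(-L(\theta\log\theta-\gamma))\le e^{-x^2/3}$, since $\gamma\le1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:top}}\label{sec:main}

Let $\bar Y^*:=(f(D_u))_{u\le M}$. Under the assumptions of Section~\ref{sec:depth}, Propositions~\ref{prop:chi} and~\ref{prop:info} give
\begin{equation}\label{eq:KL}
\KL\big((\bar h,\bar Y)\,\|\,(\bar h,\bar Y^*)\big)=I(\bar h;\bar Y)+\KL(\bar Y\|\bar Y^*)\le Cx^2e^{-x^2/3}+C/L .
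\end{equation}
We use this bound in both directions of the proof.

\subsection{The upper bound}

By monotonicity it suffices to prove~\eqref{eq:rate} for $d\le2L$. Take $M:=\lceil n^{5/6}\rceil$, so that $s\ge L/7$. Apply~\eqref{eq:chernoff} with $\theta=6$. For each of $\Xi_{n,d}$ and $\Xi^*_{n,d}$, the probability that it contains a label larger than $M$ is at most
\[
C6^{-L}\sum_{v>M}(n/v)^5\le Cn^{5/3-\log6}\le Cn^{-1/8}.
\]
For the labels up to $M$, apply Lemma~\ref{lem:poissonise}, \eqref{eq:KL} and Pinsker's inequality. This proves~\eqref{eq:rate}.

\subsection{The lower bound}

By monotonicity, it suffices to fix $x_0\ge1$, take $d:=\lceil L+x_0\sqrt L\rceil$, and show that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\TV(\Xi_{n,d},\Xi^*_{n,d})>0 .
\end{equation}
In this subsection, constants may depend on $x_0$. We use~\eqref{eq:X} with $M:=\lfloor e^{\sqrt L}\rfloor$, and set
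\[
P:=\law(\bar h,\bar Y),\qquad Q:=\law(\bar h)\otimes\bigotimes_{u\le M}\law(Y_u).
\]
The left-hand side of~\eqref{eq:KL} equals $\KL(P\|Q)+\sum_u\KL(Y_u\|Y_u^*)$, and the last sum is at most $\KL(\bar Y\|\bar Y^*)\le C/L$. So $\KL(P\|Q)\le C$. Moreover, the set
\[
\Xi':=\{(Y_u,h(u),u):u\le M,\ Y_u\ge d\}
\]
is within distance $o(1)$ of the restriction of $\Xi_{n,d}$ to labels in $[M]$ under $P$, and of the restriction of $\Xi^*_{n,d}$ under $Q$. It thus suffices to find a function of $\Xi'$ that separates $P$ from $Q$. Expectations without a subscript refer to the model~\eqref{eq:X}.

\smallskip
\noindent\emph{Step 1: The test statistic.} We use two facts about the profile from~\cite{FHN}. If $k\to\infty$ and $i/\log k\to\alpha\in(0,1)$, then $\EE N_i(k)\sim(\log k)^i/(i!\,\Gamma(1+\alpha))$, and all moments of $N_i(k)/\EE N_i(k)$ converge to finite limits. By passing to subsequences, the resulting bounds are uniform for $i/\log k\in[1/4,3/4]$.

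A \emph{cell} is a pair $\omega=(k,i)$, where $k\in[\sqrt M,M/2]$ is a power of two and $i$ is an integer in $[\frac13\log k,\frac23\log k]$. The number of cells is of order $L$. For a cell $\omega$, set
\[
a_\omega:=\EE N_i(k),\qquad N_\omega:=N_i(2k)+N_{i+1}(2k),\qquad U_\omega:=\{u\in(k,2k]:h(u)=i\}.
\]
The sets $U_\omega$ are disjoint. The facts above and Stirling's formula give
\begin{equation}\label{eq:profile}
1\le a_\omega\le k^{19/20},\qquad\EE N_\omega^4\le Ca_\omega^4,\qquad\PP(h(u)=i)=\frac{\EE N_{i-1}(u-1)}{u-1}\ge\frac{ca_\omega}k\quad(k<u\le2k).
\end{equation}

Let $d':=d+\lceil\sqrt L\rceil$, $p_u:=\PP(X_u\ge d)$ and $\beta_u:=\PP(X_u\ge d')/p_u$. Define
\[
\phi_u(y):=\ind_{\{y\ge d'\}}-\beta_u\ind_{\{y\ge d\}},\qquad\psi_u(y):=\ind_{\{y\ge d\}}/p_u-1 .
\]
The variables $\phi_u(X_u)$, $\psi_u(X_u)$ and $\phi_u(X_u)\psi_u(X_u)$ all have mean zero. For $v\le2k$, let
\[
w_{\omega,v}:=\ind_{\{h(v)=i+1,\,v>k\}}-\ind_{\{h(v)=i\}}\sum_{j=\max\{k,v\}}^{2k-1}\frac1j .
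\]
This weight is determined by $T_v$, and $|w_{\omega,v}|\le\ind_{\{h(v)\in\{i,i+1\}\}}$. The weights add up to a martingale sum:
\[
\Delta_\omega:=\sum_{v\le2k}w_{\omega,v}=\sum_{j=k}^{2k-1}\Big(\ind_{\{h(j+1)=i+1\}}-\frac{N_i(j)}j\Big)=\sum_{j=k}^{2k-1}\ \sum_{v\le j:\,h(v)=i}\epsilon_{v,j}.
\]
With $S:=\{u\le M:Y_u\ge d\}$, define
\begin{gather*}
A_\omega:=\sum_{u\in U_\omega}\phi_u(Y_u),\qquad B_\omega:=\sum_{v\in S\cap[2k]}\frac{w_{\omega,v}}{p_v}=\Delta_\omega+\sum_{v\le2k}w_{\omega,v}\psi_v(X_v),\\
\CT:=\frac1{\sqrt L}\sum_\omega\frac{A_\omega B_\omega}{a_\omega},\qquad\CV:=\frac1L\sum_\omega\frac{|U_\omega\cap S|\,B_\omega^2}{a_\omega^2}.
\end{gather*}
All four are functions of $\Xi'$. Informally, $A_\omega$ is the observed excess degree at level $i$, and $B_\omega$ estimates the excess of births at level $i+1$.

\smallskip
\noindent\emph{Step 2: $\EE\CT\ge c$.} Let $\varphi$ and $\bar\Phi$ be the standard normal density and tail function. For $u\le M$, the number $y_u:=(d-\lambda_u)/\sqrt L$ lies in $[x_0-1,x_0+2]$, and $\Var\dg_M(u)\le\sqrt L+1$. The central and local limit theorems for $P_u$ therefore give, uniformly in $u\le j<M$, that $p_u=\bar\Phi(y_u)+o(1)\ge c$ and
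\begin{align}
\sqrt L\,\EE\nabla_{u,j}\phi_u&=\sqrt L\,\big(\PP(X_{u,j}=d'-1)-\beta_u\PP(X_{u,j}=d-1)\big)\notag\\
&=\bar\Phi(y_u+1)\Big(\frac{\varphi(y_u+1)}{\bar\Phi(y_u+1)}-\frac{\varphi(y_u)}{\bar\Phi(y_u)}\Big)+o(1)\ge c .\label{eq:hazard}
\end{align}
The last step holds because $\varphi/\bar\Phi$ is strictly increasing. The point masses of $P_u$ are at most $C/\sqrt L$, so we also have
\begin{equation}\label{eq:nabla}
|\nabla_{u,j}\phi_u|+|\nabla_{u,j}\psi_u|\le C/\sqrt L .
\end{equation}

By~\eqref{eq:doob},
\[
\EE[A_\omega\Delta_\omega]=\sum_{j=k}^{2k-1}\sum_{u=k+1}^j\EE\Big[\ind_{\{h(u)=i\}}\nabla_{u,j}\phi_u\Big(\frac1j-\frac{N_i(j)}{j^2}\Big)\Big]\ge\frac{ca_\omega}{\sqrt L}-\frac{C\,\EE N_\omega^2}k .
\]
Here we used~\eqref{eq:profile}, \eqref{eq:hazard} and the independence of $\nabla_{u,j}\phi_u$ and $h(u)$.

Now consider $\EE[A_\omega(B_\omega-\Delta_\omega)]$, which is a sum over pairs $(u,v)$. The terms with $u=v$ vanish, since $\phi_u(X_u)\psi_u(X_u)$ is centred and independent of $T_u$. By~\eqref{eq:doob}, a term with $u\ne v$ equals
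\[
-\sum_{j=\max\{u,v\}}^{M-1}j^{-2}\,\EE\big[\ind_{\{u\in U_\omega\}}w_{\omega,v}\,\nabla_{u,j}\phi_u\,\nabla_{v,j}\psi_v\big].
\]
These terms add up to $O(\EE N_\omega^2/k)$. By~\eqref{eq:profile}, $\EE N_\omega^2/k\le Ca_\omega M^{-1/40}=o(a_\omega/\sqrt L)$. Hence $\EE[A_\omega B_\omega]\ge ca_\omega/\sqrt L$, and summing over the cells gives $\EE\CT\ge c$.

\smallskip
\noindent\emph{Step 3: $\EE\CV^2\le C$.} Reveal $\pi(2),\ldots,\pi(M)$ and then $P_1,\ldots,P_M$. By~\eqref{eq:doob} and~\eqref{eq:nabla}, $B_\omega$ is the final value of a centred martingale with increments bounded by $C$. Its predictable quadratic variation is at most
\[
C\Big(\sum_{j=k}^{2k-1}\frac{N_i(j)}j+\frac{N_\omega}L\sum_{j<M}\frac1j+N_\omega\Big)\le CN_\omega .
\]
The Burkholder--Rosenthal inequality~\cite[Theorem 2.11]{HH} gives $\EE B_\omega^8\le C(1+\EE N_\omega^4)\le Ca_\omega^4$. So $\EE[N_\omega^2B_\omega^4]\le Ca_\omega^4$ by the Cauchy--Schwarz inequality. Minkowski's inequality now yields $\EE\CV^2\le C$.

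\smallskip
\noindent\emph{Step 4: Conclusion.} Work under $Q$ and condition on $(\bar h,S)$. This fixes $\CV$ and all $B_\omega$. The variables $\phi_u(Y_u)$, $u\in S$, are then independent and centred, and each lies in an interval of length one. Thus $\CT$ has conditional mean zero, and Hoeffding's lemma gives $\EE_Q[e^{t\CT}\mid\bar h,S]\le e^{t^2\CV/8}$. Take $t=W\sqrt{2/\CV}$ and average over a standard normal $W$. This gives $\EE_Qe^{\CT^2/\CV}\le\sqrt2$. By the variational formula for relative entropy,
\[
\EE_P[\CT^2/\CV]\le\KL(P\|Q)+\log\sqrt2\le C .
\]

For a constant $K$, let $\CT_K:=\CT\ind_{\{\CV\le K\}}$. Then $\EE_Q\CT_K=0$, and $\CT_K$ has second moment at most $CK$ under both $P$ and $Q$. By Step 3,
\[
\EE_P|\CT-\CT_K|\le\big(\EE_P[\CT^2/\CV]\;\EE_P[\CV;\CV>K]\big)^{1/2}\le C/\sqrt K .
\]
By Step 2, we can fix $K$ so that $\EE_P\CT_K\ge c$. Let $\delta$ be the total variation distance between the laws of $\Xi'$ under $P$ and $Q$. A maximal coupling and the Cauchy--Schwarz inequality give
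\[
c\le\EE_P\CT_K-\EE_Q\CT_K\le C\sqrt{K\delta}.
\]
So $\delta$ is bounded away from zero. This proves~\eqref{eq:lower}, and with it Theorem~\ref{thm:main}.\qed

\subsection{Proof of Corollary~\ref{cor:top}}

Suppose that the condition on $m$ holds. A shorter list is a function of a longer one, so we may assume $m\ge L^2$. Take $d:=\lfloor\log_2(n/m)\rfloor-1$. Then $x\to\infty$ and $n2^{-d}\ge2m$. By Lemma~\ref{lem:intensity} and Chebyshev's inequality, $|\Xi^*_{n,d}|\ge m$ with high probability. On this event the list is obtained by sorting the set, so Theorem~\ref{thm:main} gives the claim.

Conversely, suppose that $m\ge n^{1-\log2}e^{-K\sqrt L}$ along a subsequence, for some $K\ge1$. Take $d:=\lceil L+2K\sqrt L\rceil$. By Lemma~\ref{lem:intensity}, $\EE|\Xi^*_{n,d}|=o(m)$. So the second list ends with a degree below $d$ with high probability. If the lists were asymptotically close, the same would hold for the first list. Deleting the entries with degree below $d$ would then give $\TV(\Xi_{n,d},\Xi^*_{n,d})\to0$ along the subsequence, which contradicts~\eqref{eq:lower}.\qed

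\section{Proof of Theorem~\ref{thm:poisson}}\label{sec:poisson}

Let $K:=\lceil L^4\rceil$ and
\[
\CZ_K:=1+\frac1K\sum_{u\le K}h(u)-\log K .
\]
By Mahmoud's theorem on the total path length~\cite{M}, $\CZ_K$ converges in $L^2$ to a non-degenerate random variable $\CZ$. This is the common shift of the depths.

\begin{lemma}\label{lem:depths}
Let $k\le L^{3/2}$, and let $v_1,\ldots,v_k\in[n^{1/5},n]$ be distinct labels. Uniformly in these choices, $(h(v_a))_{a\le k}$ is within total variation distance $o(1)$ of a vector whose coordinates, given $T_K$, are independent with laws $\Poi(\log v_a+\CZ_K)$.
\end{lemma}

\begin{proof}
Each $u<v$ is an ancestor of $v$ with probability $1/u$, independently for different $u$. The first ancestor in $[K]$ is uniform on $[K]$, independently of the ancestors with larger labels. Take independent copies of the $k$ ancestral lines, each stopped on entering $[K]$. They can be coupled to agree with the true lines unless two of them share a vertex outside $[K]$. This has probability at most $k^2/K=o(1)$.

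By Lemma~\ref{lem:BH}, at a further cost of $O(k/K)$, we may thus replace $h(v_a)$ by $1+h(U_a)+\Poi(\log(v_a/K))$. Here the $U_a$ are uniform on $[K]$, and they, the Poisson variables and $T_K$ are all independent.

Let $\ell:=L^{1/10}$. Since $\EE2^{h(u)}=u$, with high probability $1+h(u)\le\ell$ for all $u\le K$. Condition on such a tree $T_K$. We apply Lemma~\ref{lem:CP} to one coordinate, with $b$ equal to its mean $\log v_a+\CZ_K\ge L/6$. We have
\[
G(w)=\EE\big[(1+w)^{1+h(U_a)}\mid T_K\big]\,e^{-w\EE[1+h(U_a)\mid T_K]},
\]
so $G_1=0$ and $|G_j|\le(2\ell)^j/j!$. The chi-square divergence from $\Poi(b)$ is therefore at most $C\ell^4/L^2$. Relative entropy is additive over the $k$ coordinates, and $k\ell^4/L^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Let $m:=n2^{-d}$. A restriction of a Poisson process is a Poisson process. For the first claim we may therefore assume $1\le m=o(L)$. For the second we may raise $d$ and pass to a subsequence, so that $m/L\to\kappa\in(0,\infty)$. In both cases $d=\log_2n-O(\log L)\ge1.4L$.

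By Theorem~\ref{thm:main}, we may replace $\Xi_{n,d}$ by $\Xi^*_{n,d}$. By~\eqref{eq:chernoff} with $\theta=1.45$,
\[
\sum_v\PP(D_v\ge d)^2\le C(2.1)^{-d}\sum_v(n/v)^{0.9}\le Cm(2/2.1)^d\to0 .
\]
Couple each indicator $\ind_{\{D_v\ge d\}}$ with a Poisson variable of the same mean, and apply Lemma~\ref{lem:intensity}. This shows that the pairs $(D_v,v)$ with $D_v\ge d$ agree with high probability with the degree--label pairs of $\Pi_{n,d}$, taken independent of $T_n$. In particular, the labels in $\Pi_{n,d}$ are distinct with high probability.

With high probability, there are also at most $L^{3/2}$ points, all with degree at most $1.5L$. A gamma variable with shape at most $1.5L+1$ and rate $2$ exceeds $0.8L$ with probability at most $n^{-c}$. So all labels are at least $n^{1/5}$ with high probability. By Lemma~\ref{lem:depths}, $\Xi_{n,d}$ is thus within distance $o(1)$ of the process obtained from $\Pi_{n,d}$ by drawing the depths from $\Poi(\log v+\CZ_K)$ in place of $\Poi(\log v)$.

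Suppose that $m=o(L)$. For $v\ge n^{1/5}$,
\[
\KL\big(\Poi(\log v+\CZ_K)\,\|\,\Poi(\log v)\big)\le\CZ_K^2/\log v\le5\CZ_K^2/L .
\]
The sum of these terms over all points tends to zero in probability. Pinsker's inequality, applied conditionally on the labels and $T_K$, gives the first claim.

Suppose that $m/L\to\kappa$. Let $S_1$ and $S_2$ be the sums of $(i-\log v)/L$ over the points $(j,i,v)$ with $j=d$ and with $j>d$, respectively. In probability, each group has $(1+o(1))\kappa L/2$ points, and its values of $\log v$ add up to $(1+o(1))\mu\kappa L^2/2$. By the central limit theorem for Poisson variables,
\[
(S_1,S_2)\xrightarrow{d}\Big(\frac\kappa2\CZ+\sqrt{\frac{\mu\kappa}2}\,W_1,\ \frac\kappa2\CZ+\sqrt{\frac{\mu\kappa}2}\,W_2\Big),
\]
where $W_1,W_2$ are standard normal and $W_1,W_2,\CZ$ are independent. The two limits have covariance $\kappa^2\Var(\CZ)/4>0$. For any Poisson process, however, $S_1$ and $S_2$ are independent, since they depend on disjoint regions. Independence is preserved under weak limits, so the second claim follows.
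\end{proof}

\end{document}
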